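\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}

\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UT}{UT}

\begin{document}

\title{Nilpotent o-minimal groups, torsion, and direct decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Conversano's theorem that a nilpotent group definable in an o-minimal structure is the direct product of its maximal normal definable torsion-free subgroup and a maximal abstractly compact subgroup, and that its center is definably connected if the group is. The further assertion that, in the connected case, all abstractly compact subgroups are central turns out to be false: exactly the normal ones are. We also give short proofs of the accompanying results on Sylow subgroups, normalizers and nilpotent Lie groups.
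\end{abstract}

\maketitle

\section{Introduction}

A group $G$ definable in an o-minimal structure carries a manifold topology \cite{Pillay}, and much of its structure can be described in the language of Lie groups. In particular, it has a largest normal definable torsion-free subgroup $\cN(G)$, and $G/\cN(G)$ is definably compact when $G$ is solvable \cite{CP, Edmundo}.

Even for abelian groups, $\cN(G)$ need not have a definable complement \cite[5.3]{Strzebonski}. One looks instead for an \emph{abstractly compact} complement (Definition \ref{ac}). For nilpotent groups, Conversano \cite[Theorem 1.1]{C} showed that a direct complement of this kind exists. Section 2 contains a short proof of her theorem, in the following form:

\begin{theo}\label{main}
Let $G$ be a nilpotent definable group.
\begin{enumerate}
\item There is a maximal abstractly compact subgroup $K$ of $G$ such that
\[
G = K \times \cN(G).
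\]
\item Suppose $G$ is definably connected. Then $Z(G)$ is definably connected and contains every definably compact definable subgroup. An abstractly compact subgroup lies in $Z(G)$ if and only if it is normal in $G$. In particular, every $K$ as in $(1)$ is central.
\end{enumerate}
\end{theo}

\noindent
This departs from the statement in \cite{C} in one respect. It is asserted there that $Z(G)$ contains \emph{every} abstractly compact subgroup. With the definition given in \cite{C}, that clause is false (Example \ref{counter}). Over the reals it fails whenever $G$ is neither abelian nor torsion-free (Remark \ref{sharp}). Everything else in the original statement is proved here under the original hypotheses.

The proof in \cite{C} splits into cases according to the o-minimal Euler characteristic $E(G)$ and runs two inductions, each with several subcases. It relies on Strzebonski's Sylow theory, on the splitting of definably connected solvable groups \cite{Cmax}, and on Edmundo's description of nilpotent groups \cite[Theorem 6.10]{Edmundo}. A semidirect splitting for a much wider class of groups was later obtained from Sylow theory and a Levi decomposition \cite[Theorem 1.5]{CJC}.

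Our proof of Theorem \ref{main} appeals to none of these results. It starts from three standard facts about torsion (Fact \ref{basic}), which do not involve nilpotency or splittings, and treats all $G$ at once. The complement is
\[
K = ST,
\]
where $S$ is the torsion subgroup of $G$ and $T$ is any complement of $Z(G^0)\cap\cN(G)$ in the abelian group $Z(G^0)$. The work closest in method is that of Baro, Jaligot and Otero \cite[Section 4]{BJO} on torsion in nilpotent groups. The statements of our three lemmas are known, from that paper and from \cite{CP}. The simplification lies in proving them without the structure theory, and in passing from them directly to $K$.

For completeness, in Sections 3 and 4 we recover the other two theorems stated in the introduction of \cite{C}. The three parts of \cite[Theorem 1.3]{C} can be merged into one statement with one proof:

\begin{theo}\label{sylow}
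Let $G$ be a definable group with $\cN(G)$ nilpotent, and suppose that $E(G)\neq 0$ or $G=G^0$. Let $\Pi$ be the set of primes dividing $E(G)$ if $E(G)\ne0$, and let $\Pi=\{0\}$ otherwise. The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is nilpotent.
\item[(b)] No proper definable subgroup of $G$ is its own normalizer.
\item[(c)] For each $p\in\Pi$, the $p$-Sylow subgroups of $G$ are normal.
\item[(d)] For each $p\in\Pi$, $G$ has a unique $p$-Sylow subgroup.
\end{enumerate}
\end{theo}

Over the reals $T$ can be taken to be a torus, and this gives \cite[Theorem 1.2]{C}:

\begin{theo}\label{Lie}
A nilpotent real Lie group is Lie isomorphic to a group definable in an o-minimal expansion of the real field if and only if it is Lie isomorphic to a linear algebraic group.
\end{theo}

As in \cite{C}, we work in an o-minimal expansion $\M$ of a real closed field and allow parameters in definitions. Quotients of definable groups by definable subgroups are then definable. We write $G^0$ for the smallest definable subgroup of finite index, so $G$ is definably connected exactly when $G=G^0$. Definable subgroups are closed and definable homomorphisms are continuous \cite{Pillay}. Thus definable compactness passes to definable subgroups, to definable homomorphic images, and from $G^0$ to $G$.

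\section{Nilpotency and torsion}

\begin{dfn}\cite[Definition 2.11]{C}\label{ac}
A subgroup $L$ of a definable group $G$ is \emph{abstractly compact} if some definable homomorphism $f\colon G\to G_1$ is injective on $L$ and maps it onto a definably compact definable subgroup of $G_1$. We call $f$ a \emph{witness} for $L$. The subgroup $L$ itself need not be definable.
\end{dfn}

\begin{fact}\label{basic}
Let $G$ be a definable group.
\begin{enumerate}
\item \cite[Proposition 6.1]{Strzebonski} If $G$ is abelian and $n\geq1$, the equation $x^n=e$ has finitely many solutions in $G$.
\item \cite[Theorem 1.2]{PS} If $G$ is not definably compact, it has a non-trivial torsion-free definable subgroup.
\item \cite{BO, EO} If $G$ is definably compact and torsion-free, it is trivial.
\end{enumerate}
\end{fact}

By (1), a definably connected abelian group is divisible: the $n$-th power map has finite kernel, so its image has full dimension and hence finite index. From abstract group theory we use that the torsion elements of a nilpotent group form a subgroup \cite[5.2.7]{Robinson}, and that a divisible subgroup of an abelian group is a direct factor \cite[4.1.3]{Robinson}.

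We begin with the usual lifting of torsion, an argument familiar from groups of finite Morley rank (see \cite[Fact 4.5]{BJO}).

\begin{lem}\label{lift}
Let $f\colon G\to H$ be a surjective definable homomorphism. Every torsion element of $H$ is the image of a torsion element of $G$. Consequently, if $G$ is torsion-free, then $H$ is torsion-free and $G$ is definably connected.
\end{lem}

\begin{proof}
Suppose $f(g)$ has finite order. The group $A=Z(C_G(g))$ is definable, abelian and contains $g$. Some power $g^m$ with $m\geq1$ lies in the divisible group $D=(A\cap\ker f)^0$, so $g^m=d^m$ for some $d\in D$. Then $(gd^{-1})^m=e$ and $f(gd^{-1})=f(g)$. For the last claim, take $H=G/G^0$.
\end{proof}

The next lemma is contained in \cite[Lemma 4.6]{BJO}, where it rests on Edmundo's theorem that $G^0$ is divisible. We need only that a definably connected group centralizes the finite sets it normalizes. This principle also appears in \cite{BJO, C}, but we apply it before anything is known about the structure of $G$.

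\begin{lem}\label{center}
Let $G$ be a nilpotent definable group with torsion subgroup $S$, and let $Z=Z(G^0)$. Then $G=SG^0$, $Z$ is central in $G$, and $G^0/Z$ is torsion-free.
\end{lem}

\begin{proof}
For each $n\geq1$, the equation $x^n=e$ has finitely many solutions in $G$. Indeed, by induction on the nilpotency class, the solutions lie in finitely many cosets of $Z(G)$. If $x$ and $xz$ are solutions with $z\in Z(G)$, then $z^n=e$, and Fact \ref{basic}(1) leaves finitely many choices for $z$.

Hence every $s\in S$ has finitely many conjugates, and so $G^0\subseteq C_G(s)$. Lemma \ref{lift}, applied to $G\to G/G^0$, gives $G=SG^0$. Both factors centralize $Z$, so $Z$ is central. Finally $S\cap G^0\subseteq Z$, so $G^0/Z$ is torsion-free by Lemma \ref{lift} again.
\end{proof}

For solvable groups, the following is deduced in \cite[Proposition 2.2]{CP} from the structure theory of \cite{Edmundo}. For nilpotent groups, the classical commutator map on the second center suffices.

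\begin{lem}\label{compact}
If $G$ is a nilpotent definable group, then $G/\cN(G)$ is definably compact.
\end{lem}

\begin{proof}
An extension of torsion-free groups is torsion-free, so after passing to the quotient we may assume $\cN(G)=\{e\}$. By Lemma \ref{center}, every subgroup of $Z=Z(G^0)$ is normal in $G$. Thus $Z$ has no non-trivial torsion-free definable subgroup, and it is definably compact by Fact \ref{basic}(2).

Let $x\in G^0$ be central modulo $Z$. Then $gZ\mapsto[x,g]$ is a definable homomorphism $G^0/Z\to Z$. Its image is torsion-free by Lemmas \ref{center} and \ref{lift}, hence trivial, so $x\in Z$. The nilpotent group $G^0/Z$ therefore has trivial center. So $G^0=Z$, and $G$ is definably compact.
\end{proof}

We can now construct the decomposition.

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ and $Z$ be as in Lemma \ref{center}, and set $N=\cN(G)$. By Lemma \ref{lift}, both $N$ and $Z\cap N$ are definably connected; in particular $N\subseteq G^0$. The group $G^0/ZN$ is torsion-free as a quotient of $G^0/Z$, and definably compact as a quotient of $G^0/N$. By Fact \ref{basic}(3),
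\begin{equation}\label{ZN}
G^0=ZN. \tag{$*$}
\end{equation}

(1) Since $Z\cap N$ is divisible, we can write $Z=T\times(Z\cap N)$. Set $K=ST$. This is a normal subgroup of $G$, because $S$ is normal and $T$ is central, and
\[
KN=SZN=SG^0=G.
\]
Suppose $st\in N$, where $s\in S$ has order $m$ and $t\in T$. Then $(st)^m=t^m\in T\cap N=\{e\}$, and $st=e$ because $N$ is torsion-free. Hence $G=K\times N$. By Lemma \ref{compact}, $K$ is abstractly compact with witness $G\to G/N$.

For maximality, let $L\supseteq K$ be abstractly compact with witness $f$. The definable group $f(L)\cap f(N)$ is definably compact, and torsion-free by Lemma \ref{lift}, so it is trivial. As $f$ is injective on $L$, we get $L\cap N=\{e\}$, and $L=K(L\cap N)=K$.

\smallskip
(2) Now $G=G^0$ and $Z=Z(G)$. The groups $Z\cap N$ and, by \eqref{ZN}, $Z/(Z\cap N)\cong G/N$ are definably connected, so $Z$ is definably connected. A definably compact definable subgroup of $G$ has trivial image in the torsion-free group $G/Z$, so it is central.

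Let $L$ be abstractly compact with witness $f$. By what we have just shown, $f(L)$ is central in the definably connected nilpotent group $f(G)$. That is, $[G,L]\subseteq\ker f$. If $L$ is normal, then $[G,L]\subseteq L\cap\ker f=\{e\}$, and $L$ is central. The converse is clear.
\end{proof}

Normality cannot be omitted from the last step:

\begin{ex}\label{counter}
Let $G=\SO_2(\R)\times\UT_3(\R)$, where $\UT_3(\R)$ is the Heisenberg group of upper unitriangular matrices. This is a connected nilpotent semialgebraic group. Choose $t\in\SO_2(\R)$ of infinite order. As $(\R,+)$ is divisible, there is an abstract homomorphism $\varphi\colon\SO_2(\R)\to\R$ with $\varphi(t)=1$. The projection onto the first factor maps the subgroup
\[
L=\left\{\left(k,\begin{pmatrix}1&\varphi(k)&0\\0&1&0\\0&0&1\end{pmatrix}\right):k\in\SO_2(\R)\right\}
\]
isomorphically onto $\SO_2(\R)$. So $L$ is abstractly compact, and it is maximal by the argument in part (1). But the element of $L$ with $k=t$ is not central in $G$.
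\end{ex}

\begin{rem}\label{sharp}
If $\M$ is uncountable, the same happens in every definably connected nilpotent group $G=K\times N$ that is neither abelian nor torsion-free. Indeed, $K\cong G/N$ is then an uncountable abelian group with countable torsion, so it has an element $t$ of infinite order. Take a non-central $x\in N$. The abelian group $Z(C_N(x))$ is definable and torsion-free, hence divisible, so there is a homomorphism $\varphi\colon K\to Z(C_N(x))$ with $\varphi(t)=x$. Then $\{k\varphi(k):k\in K\}$ is abstractly compact and not central.

The stronger clause in \cite{C} comes from the uniqueness of maximal abstract tori claimed in \cite[Lemma 2.14(i)]{C}. The graphs of the homomorphisms $\SO_2(\R)\to\R$ show that uniqueness already fails in $\SO_2(\R)\times\R$.
\end{rem}

\section{Nilpotency, Sylow subgroups and normalizers}

Let $p$ be a prime or $0$. Following \cite{Strzebonski}, a definable group $P$ is a \emph{$p$-group} if $E(P/H)$ is a multiple of $p$ for all proper definable subgroups $H$, and a \emph{$p$-Sylow subgroup} is a maximal definable $p$-subgroup. Since $G$ is no longer assumed nilpotent, we need more background than in Section 2. All of it is also used in \cite{C}.

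\begin{fact}\label{background}
Let $G$ be a definable group.
\begin{enumerate}
\item \cite{Strzebonski} If $H_1\subseteq H_2$ are definable subgroups, $E(G/H_1)=E(G/H_2)E(H_2/H_1)$. The group $G$ is torsion-free if and only if $E(G)=\pm1$.
\item \cite{Strzebonski} The $p$-Sylow subgroups $P$ of $G$ form a single conjugacy class, and $E(G/P)$ is not a multiple of $p$. They are abelian if $p=0$, and finite of $p$-power order if $p$ is prime and $E(G)\neq0$.
\item \cite[Introduction]{PPS} If $G$ is definably connected, then $E(G)\in\{-1,0,1\}$.
\item \cite[Propositions 2.1 and 2.2]{CP} If $G$ is torsion-free, it is solvable. If $G$ is solvable, then $G/\cN(G)$ is definably compact.
\end{enumerate}
\end{fact}

The last assertion is stated in \cite{CP} for $G=G^0$, and the general case follows from $\cN(G)=\cN(G^0)$. By (1), the $p$-Sylow subgroups are trivial when $E(G)$ is not a multiple of $p$. So when $E(G)\neq0$, condition (c) of Theorem \ref{sylow} says that all Sylow subgroups are normal. We also use Fitting's theorem: a product of finitely many normal nilpotent subgroups is nilpotent \cite[5.2.8]{Robinson}.

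\begin{proof}[Proof of Theorem \ref{sylow}]
The implication $(a)\Rightarrow(b)$ holds in every group, and $(c)\Leftrightarrow(d)$ follows from conjugacy.

$(b)\Rightarrow(c)$ This is Frattini's argument, used for definable groups in \cite{C, CJC}. Let $P$ be a $p$-Sylow subgroup and $H=N_G(P)$. If $g$ normalizes $H$, then $P$ and $P^g$ are $p$-Sylow subgroups of $H$. They are conjugate in $H$, hence equal, so $g\in H$. By $(b)$, $H=G$.

$(c)\Rightarrow(a)$ For $p\in\Pi$ let $P_p$ be the $p$-Sylow subgroup, and let $Q$ be the product of the $P_p$. It is a definable normal nilpotent subgroup. If $E(G)\neq0$, then $E(G/Q)$ divides $E(G)$ and each $E(G/P_p)$, so it has no prime divisor. If $E(G)=0$, then $G/Q$ is definably connected and $E(G/Q)\neq0$. In both cases $E(G/Q)=\pm1$, and $G/Q$ is torsion-free.

By Fact \ref{background}(4), $G/Q$ is solvable, so $G$ is solvable and $G/\cN(G)$ is definably compact. Then $G/Q\cN(G)$ is torsion-free and definably compact, hence trivial. Thus $G=Q\,\cN(G)$ is nilpotent by Fitting's theorem.
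\end{proof}

\section{Nilpotent Lie groups and algebraicity}

By a linear algebraic group we mean a Zariski closed subgroup of some $\GL_n(\R)$. We use the following classical results (see \cite{OV} and \cite[Chapter II]{Raghunathan}).

\begin{fact}\label{classical}
Compact Lie groups, and connected simply connected nilpotent Lie groups, are Lie isomorphic to linear algebraic groups.
\end{fact}

\begin{proof}[Proof of Theorem \ref{Lie}]
A linear algebraic group is semialgebraic, which gives one direction. For the other, let $G$ be nilpotent and definable in an o-minimal expansion of the real field. Here definable connectedness and definable compactness agree with the topological notions. We keep the notation $S$, $Z$, $N$ of Section 2.

By Theorem \ref{main}(2), $Z$ is a connected abelian Lie group. Let $T$ be its maximal torus, so that $Z/T$ is a vector group. The compact Lie group $T\cap N$ is torsion-free, hence trivial. The image of $Z\cap N$ in $Z/T$ is closed and connected, and it is cocompact because $Z/(Z\cap N)\cong G^0/N$ is compact. It is therefore all of $Z/T$.

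So $Z=T\times(Z\cap N)$, and we may use this $T$ in the proof of Theorem \ref{main}. We obtain $G=K\times N$ with $K=ST$. Since $G^0=TN$, we have $K\cap G^0=T$. Thus $K$ is a finite union of cosets of $T$, and it is compact. Multiplication $K\times N\to G$ is a continuous bijective homomorphism of Lie groups with finitely many components, hence a Lie isomorphism.

Finally, $N$ is connected and has no non-trivial compact subgroup. A connected Lie group is homotopy equivalent to a maximal compact subgroup, so $N$ is simply connected. Fact \ref{classical} now applies to both $K$ and $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJO} E. Baro, E. Jaligot and M. Otero, \emph{Commutators in groups definable in o-minimal structures}, Proc. Amer. Math. Soc. 140 (2012). Numbering refers to arXiv:1006.0130.

\bibitem{BO} A. Berarducci and M. Otero, \emph{Transfer methods for o-minimal topology}, J. Symbolic Logic 68 (2003), 785--794.

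\bibitem{Cmax} A. Conversano, \emph{Maximal compact subgroups in the o-minimal setting}, J. Math. Log. 13 (2013).

\bibitem{C} A. Conversano, \emph{Nilpotent groups, o-minimal Euler characteristic, and linear algebraic groups}, arXiv:1904.09738. Statements and numbering refer to the version dated September 2, 2020.

\bibitem{CJC} A. Conversano, \emph{A Jordan--Chevalley decomposition beyond algebraic groups}, arXiv:2203.02637, version dated April 3, 2025.

\bibitem{CP} A. Conversano and A. Pillay, \emph{Connected components of definable groups and o-minimality I}, Adv. Math. 231 (2012), 605--623.

\bibitem{Edmundo} M. J. Edmundo, \emph{Solvable groups definable in o-minimal structures}, J. Pure Appl. Algebra 185 (2003), 103--145.

\bibitem{EO} M. J. Edmundo and M. Otero, \emph{Definably compact abelian groups}, J. Math. Log. 4 (2004), 163--180.

\bibitem{OV} A. L. Onishchik and E. B. Vinberg, \emph{Lie Groups and Algebraic Groups}, Springer, 1990.

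\bibitem{PPS} Y. Peterzil, A. Pillay and S. Starchenko, \emph{Definably simple groups in o-minimal structures}, Trans. Amer. Math. Soc. 352 (2000), 4397--4419.

\bibitem{PS} Y. Peterzil and C. Steinhorn, \emph{Definable compactness and definable subgroups of o-minimal groups}, J. London Math. Soc. 59 (1999), 769--786.

\bibitem{Pillay} A. Pillay, \emph{On groups and fields definable in o-minimal structures}, J. Pure Appl. Algebra 53 (1988), 239--255.

\bibitem{Raghunathan} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem{Robinson} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, second edition, Springer, 1996.

\bibitem{Strzebonski} A. Strzebonski, \emph{Euler characteristic in semialgebraic and other o-minimal groups}, J. Pure Appl. Algebra 96 (1994), 173--201.

\end{thebibliography}

\end{document}
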